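# Strain and energy extrema in sine-Gordon collisions of arbitrarily many kinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extreme strains and energy densities in the collision of $N$ alternating sine-Gordon kinks and antikinks at one point have been tabulated for $N\le7$, numerically for $N\ge4$. No law was known for the extrema reached away from the collision point. These are the compressive strain and the kinetic energy density for odd $N$, and both strains and the elastic energy density for even $N$. We prove two-term large-$N$ formulas for all of them, with an error $O(N^{-3})$ in the strain. For slow kinks the strain ranges, to leading order, from $-2\mu N$ to $2N$ if $N$ is odd, and from $-(1+\mu)N$ to $(1+\mu)N$ if $N$ is even. The constant $\mu\approx0.195$ is defined by a Painlevé III function. In the slowest collision we also find the field gradient, up to $o(N)$, on the whole $(x,t)$ plane. It consists of two light-speed pulses of height $N-|t|/2$, present for $|t|<2N$.

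## 1 Introduction

Kinks of the sine-Gordon (sG) equation describe dislocations, Josephson fluxons and domain walls [1]. When several kinks meet, their energy is briefly concentrated in a small region. The effect on a solid depends on the sign of the strain in that region as well as on its size.

Saadatmand, Dmitriev and Kevrekidis [2] found, for $N\le7$, that $N$ slow alternating kinks produce a peak energy density close to $2N^2$. Moradi Marjaneh, Askari, Saadatmand and Dmitriev [3] resolved this density into its components and added the extreme strains. Their values are analytical for $N\le3$ and numerical for $4\le N\le7$. The entries of their table attained at the collision point follow a simple pattern, but the others do not. For example, the minimal strain is $-2,-2,-2.7$ for $N=3,5,7$, and the maximal kinetic energy density is $4.8,17,33$. Similar simulations exist for other models [4,5].

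Two further lines of work are relevant. The first concerns the height of the central peak. Alternating solitons of the modified Korteweg–de Vries equation add their amplitudes [6], and Wright [7] proved a sharp bound of this additive type for the light-cone derivative of finite-gap sG solutions. Such bounds do not give the remaining extrema.

The second concerns the shape of the peak. For the nonlinear Schrödinger equation, high-order rogue waves and maximal multi-solitons converge near their peak to a Painlevé III profile [8–11]. There are also a lattice analogue [12] and far-field asymptotics [13]. The same function is a self-similar sG pulse, familiar in resonant optics [14,15]. We claim neither the additive bound nor this function as new.

Here we determine the remaining extrema for large $N$, including their first corrections. A local limit is not enough for this purpose, because larger values at other places and times must be excluded. We do this for finite velocities in a time window of length proportional to $N$. For the slowest collision we do it for all times, by describing the solution uniformly on the plane.

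Section 2 defines the solutions and derives exact identities for them. Section 3 states and proves the results and compares them with [3]. Section 4 concludes.

## 2 General remarks

### 2.1 Kinks colliding at one point

We consider
$$\phi_{tt}-\phi_{xx}+\sin\phi=0 .$$
As in [3], the strain is $\varepsilon=\phi_x$. The kinetic, elastic and on-site energy densities are $k=\phi_t^2/2$, $e=\phi_x^2/2$ and $p=1-\cos\phi$, and $u=k+e+p$. Put $\xi=(x+t)/2$, $\eta=(x-t)/2$, $P=\phi_\xi/2$ and $Q=\phi_\eta/2$. Then
$$\varepsilon=P+Q,\qquad \phi_t=P-Q,\qquad k+e=P^2+Q^2,\qquad P_\eta=Q_\xi=\tfrac12\sin\phi. \tag{1}$$

Let the velocities satisfy $|V_j|\le V_0<1$, with repetitions allowed. As in all the runs of [3], their list is assumed invariant under $V\to-V$. Define
$$a_j=\sqrt{\frac{1-V_j}{1+V_j}},\qquad A=\sum_{j=1}^Na_j=\sum_{j=1}^N\frac1{\sqrt{1-V_j^2}},\qquad \gamma=\frac1A\sum_{j=1}^Na_j^3,\qquad \nu=(-1)^{N-1}.$$
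The total energy is $8A$, and $A$ is of order $N$.

The $N$-kink solution $\phi=\phi_N$ is obtained from $\phi_0=0$ by the Bäcklund transformations
$$\partial_\xi\frac{\phi_j-\phi_{j-1}}2=a_j\sin\frac{\phi_j+\phi_{j-1}}2,\qquad \partial_\eta\frac{\phi_j+\phi_{j-1}}2=\frac1{a_j}\sin\frac{\phi_j-\phi_{j-1}}2. \tag{2}$$
The values at the origin of $\alpha_j=(\phi_j+\phi_{j-1})/2$ are free and fix the positions of the kinks. With $P_j=\partial_\xi\phi_j/2$ we have $P_j-P_{j-1}=a_j\sin\alpha_j$ and $\partial_\xi\alpha_j=P_j+P_{j-1}$. Hence
$$G=P+iH:=-i\sum_ja_je^{i\alpha_j}$$
has real part $P$, and telescoping sums give
$$P^2+H^2\le A^2,\qquad H_\xi=P^2,\qquad G_\eta=\tfrac i2(1-e^{i\phi}). \tag{3}$$
In particular, $H$ is nondecreasing in both $\xi$ and $\eta$.

The largest possible value $P=A$ occurs at the origin exactly when, modulo $2\pi$,
$$\alpha_j(0,0)=\pi/2,\qquad j=1,\dots,N. \tag{4}$$
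We take (4) as the definition of a *collision at one point*. It gives $G(0,0)=A$, with $\phi(0,0)=\pi$ for odd $N$ and $\phi(0,0)=0$ for even $N$.

The case $V_1=\dots=V_N=0$, in which $A=N$ and $\gamma=1$, is the *separatrix solution*. It is a degenerate multi-soliton [16] and describes the slowest collision. For $N=2,3$ it is, up to sign, the exact solution used in [3].

### 2.2 Exact identities

In this subsection the $a_j$ are arbitrary positive numbers, except where stated. Let $\sigma_1,\sigma_3$ be the Pauli matrices, and put $J=\sigma_1\sigma_3$, $\Sigma(\alpha)=\sigma_3\cos\alpha+\sigma_1\sin\alpha$ and $\theta=\lambda\xi+\eta/\lambda$. The Lax pair is
$$\Psi_\xi=\left(\tfrac\lambda2\sigma_3+PJ\right)\Psi,\qquad \Psi_\eta=\tfrac1{2\lambda}\Sigma(\phi)\Psi .$$
Equations (2) say that multiplication by $\lambda+a_j\Sigma(\alpha_j)$ maps solutions for $\phi_{j-1}$ to solutions for $\phi_j$. Let
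$$M=(\lambda+a_N\Sigma(\alpha_N))\cdots(\lambda+a_1\Sigma(\alpha_1))=\lambda^N+(P\sigma_1-H\sigma_3)\lambda^{N-1}+\cdots .$$
Then, by (4),
$$M\,e^{\theta\sigma_3/2}=\Phi\prod_j(\lambda+a_j\sigma_1). \tag{5}$$
Here $\Phi$ is the solution of the Lax pair that equals the identity at the origin. It is holomorphic for $\lambda\ne0$ and has determinant 1.

For distinct velocities, (5) identifies the norming constants with the residues of $\prod_j(\lambda+a_j)/(\lambda-a_j)$. Their signs alternate, so kinks and antikinks arrive alternately, as in [3].

**Lemma 1.** The functions $\phi$ and $G$ are symmetric in $a_1,\dots,a_N$, and $P(-\xi,-\eta)=P(\xi,\eta)$. For a symmetric list of velocities, $\phi(\xi,\eta)=\nu\phi(\eta,\xi)$ and $Q(\xi,\eta)=\nu P(\eta,\xi)$.

*Proof.* Let $\tilde M,\tilde\Phi$ correspond to another ordering. The factors on the right of (5) commute, so $\tilde MM^{-1}=\tilde\Phi\Phi^{-1}$. This rational function has no pole for $\lambda\neq0$. It has none at $0$, since $\det M(0)\ne0$, and it tends to the identity at infinity. Thus $\tilde M=M$. This determines $G$, and then $\phi$ by (3) and its value at the origin.

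Equations (2) and (4) are invariant under $\phi_j\to2\phi_j(0,0)-\phi_j(-\xi,-\eta)$. They are also invariant under $\phi_j\to(-1)^{j-1}\phi_j(\eta,\xi)$ combined with $a_j\to1/a_j$. This gives the other statements. ∎

The next lemma expresses the Lorentz invariance of (4). It is an elementary form of the link between scaling symmetry and isomonodromy [17]. Define
$$\beta_j=\frac{a_j}2\frac{\partial\phi}{\partial a_j},\qquad Z_j=\frac{\partial G}{\partial a_j},\qquad W=(\xi G)_\xi-\frac{i\eta}2 .$$

**Lemma 2.** At the origin $\beta_j=0$ and $Z_j=1$. Everywhere,
$$|Z_j|^2=1+\beta_j^2,\qquad \partial_\xi\beta_j=a_j\operatorname{Re}Z_j,\qquad \partial_\xi(e^{-i\phi}Z_j)=a_j\beta_je^{-i\phi}, \tag{6}$$
$$\sum_j\beta_j=\xi P-\eta Q,\qquad \sum_ja_jZ_j=W+\frac{i\eta}2e^{i\phi}. \tag{7}$$

*Proof.* By Lemma 1 it suffices to prove (6) for $j=N$, and we drop this index. Among the angles, only $\alpha=\alpha_N$ depends on $a=a_N$. Therefore $\beta=a\,\partial_a\alpha$ and $Z=(\beta-i)e^{i\alpha}$. This gives the values at the origin and the first identity.

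Applying $a\partial_a$ to $\alpha_\xi=2P_{N-1}+a\sin\alpha$ gives $\beta_\xi=a(\sin\alpha+\beta\cos\alpha)=a\operatorname{Re}Z$. Together with $\alpha_\xi=2P-a\sin\alpha$, this yields $Z_\xi=2iPZ+a\beta$, which is the third identity.

For $\kappa>0$, Eqs. (2) and (4) imply
$$\phi(\xi,\eta;a)=\phi(\kappa\xi,\eta/\kappa;a/\kappa),\qquad G(\xi,\eta;a)=\kappa\,G(\kappa\xi,\eta/\kappa;a/\kappa).$$
Differentiating at $\kappa=1$ and using (3) gives (7). ∎

By (6) and (7), $\partial_\xi(e^{-i\phi}W)=e^{-i\phi}\sum_ja_j^2\beta_j$. Also $\operatorname{Re}W=(\xi P)_\xi$. For fixed $\eta$, the function $\Omega(\xi)=\phi(\xi,\eta)-\phi(0,\eta)$ therefore satisfies
$$(\xi\Omega')'=2\operatorname{Re}\left[e^{i\Omega}\left(W(0,\eta)+E\right)\right],\qquad E(\xi)=\int_0^\xi e^{-i\Omega}\sum_ja_j^2\beta_j\,d\xi'. \tag{8}$$

### 2.3 The limiting profile

Let $\omega$ be the smooth solution on $\mathbb R$ of
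$$(s\omega')'=2\cos\omega,\qquad \omega(0)=0. \tag{9}$$
It exists and is unique by Picard iteration of $\omega'=2s^{-1}\int_0^s\cos\omega$, and it is odd. Equation (9) is the Painlevé III reduction of the sG equation. Put
$$f=\omega'/2,\qquad h(s)=\int_0^sf^2 .$$
Differentiation verifies
$$h=\sin\omega-sf^2,\qquad sf=\int_0^s\cos\omega,\qquad sh=\int_0^s\sin\omega, \tag{10}$$
$$sf'=\cos\omega-f,\qquad sf''=-2f'-2f\sin\omega. \tag{11}$$

**Lemma 3.** The even function $f$ satisfies $|s|f^2\le1$, and $h(+\infty)=1$. The maximum of $f$ is $1$ and is attained only at $0$. Its minimum $-\mu$ is attained at exactly two points $\pm s_*$. These extrema are nondegenerate, and $0<\mu<1/3$.

The value of $h(+\infty)$ is the known mass of the infinite-order rogue wave [18]. We include a direct proof.

*Proof.* For $s>0$, Eq. (10) gives $0<h\le\sin\omega$. Hence $0<\omega<\pi$, $sf^2\le1-h$ and $|f|<1$. Also $f=1-\frac23s^2+O(s^4)$.

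Put $w=\omega-\pi/2$. Since $w\sin w\ge1-\cos w$ for $|w|\le\pi/2$,
$$(swf)'=2sf^2-w\sin w\le3sf^2-(1-h).$$
Average this over $[0,S]$ and let $S\to\infty$. The left side tends to zero because $f\to0$. The average of $sf^2$ tends to zero because $f^2$ is integrable. Thus $h(+\infty)=1$, and $\omega\to\pi/2$.

If $f$ were nonnegative, $\omega$ would increase to $\pi/2$. Then $sf=\int_0^s\cos\omega$ would stay above a positive constant for large $s$, making $\omega$ unbounded. Hence $\mu>0$.

At a positive minimizer, $\cos\omega=f=-\mu$. Then $f''>0$ by (11), and
$$1-h(s)=s\mu^2+1-\sqrt{1-\mu^2}.$$
The left side decreases in $s$ and the right side increases, so this minimizer is unique.

Finally, $\omega\le2s$ gives $f\ge\sin(2s)/(2s)\ge0$ on $[0,\pi/2]$. Thus $h(\pi/2)\ge\frac12\mathrm{Si}(2\pi)>0.7$. For $s\ge\pi/2$ it follows that $|\cos\omega|<0.72$, and so $f\ge-0.72\,(1-\pi/(2s))$. This exceeds $-1/3$ for $s\le2.7$. For $s\ge2.7$ we have $f^2<0.3/s\le1/9$. ∎

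**Lemma 4.** Let $K\ge0$, and let $\Omega_1,\Omega_2$ be smooth and vanish at $0$. Suppose that the two expressions $(\xi\Omega_i')'-2K\cos\Omega_i$ differ by at most $\Delta$ on $|\xi|\le\ell$. Then $|\Omega_1'-\Omega_2'|\le\Delta e^{2K\ell}$ there.

*Proof.* Let $d=|\Omega_1'-\Omega_2'|$. Integrating the difference of the two expressions and dividing by $\xi$ gives $d(\xi)\le\Delta+2K\left|\int_0^\xi d\right|$. Gronwall's inequality completes the proof. ∎

## 3 Extreme values in collisions of N kinks

Set $D=P+\nu Q$ and $R=P-\nu Q$. Thus
$$(D,R)=(\varepsilon,\phi_t)\ \text{ for odd }N,\qquad (D,R)=(\phi_t,\varepsilon)\ \text{ for even }N.$$
Introduce the constants
$$b=\mu^3s_*^2,\qquad c=\tfrac12s_*h(s_*).$$
All error terms below refer to $N\to\infty$ and are uniform in the velocities for fixed $V_0$.

**Theorem 1.** Consider a collision at one point, and take extrema over all $x$ and $|t|\le T$, where $1\le T\le\mu A$. For the separatrix solution allow any $1\le T\le\infty$. Then $\max D=2A$, and
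$$\min D=-2\mu A-\left(1+\frac\gamma3\right)\frac bA+O(N^{-3}), \tag{12}$$
$$\max R=-\min R=(1+\mu)A-\left(c-\frac{\gamma b}6\right)\frac1A+O(N^{-3}). \tag{13}$$

Consequently $e_{\max}=2A^2$ for odd $N$, and $k_{\max}=2A^2$ for even $N$. The other component, $k_{\max}$ for odd $N$ and $e_{\max}$ for even $N$, equals
$$\tfrac12(1+\mu)^2A^2-(1+\mu)\left(c-\frac{\gamma b}6\right)+O(N^{-2}). \tag{14}$$

**Theorem 2.** For the separatrix solution the following hold.

(a) For every $N$, all $\eta$ and all $\xi\ne0$,
$$P^2\le78+32N/|\xi|. \tag{15}$$

(b) Let $K(y)=\max(N-|y|/2,\,0)$. Uniformly on the whole plane,
$$P=K(\eta)f\big(K(\eta)\xi\big)+o(N),\qquad Q=\nu K(\xi)f\big(K(\xi)\eta\big)+o(N). \tag{16}$$

We first treat the core of the collision and then its exterior. Theorem 2 is proved in Sec. 3.3 and Theorem 1 in Sec. 3.4.

### 3.1 The core of the collision

Put $s=A\xi$ and $r=A\eta$. Fix $S$ and let $|s|,|r|\le S$. The error terms in this subsection may depend on $S$.

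Consider first $\eta=0$, where $W(0,0)=A$. By (6), $|\beta_j|\le\sinh(a_j|\xi|)=O(N^{-1})$. Thus $E=O(N^{-1})$ in (8). Comparing $\Omega$ with $\omega(A\xi)$ by Lemma 4 gives
$$\Omega=\omega(s)+O(N^{-2}).$$
Inserting this in (6) and using (10), we obtain
$$Z_j=e^{i\omega}+O(N^{-2}),\qquad \beta_j=\frac{a_j}Asf+O(N^{-3}).$$
By (10) and (11), $\int_0^s\sigma f(\sigma)e^{-i\omega(\sigma)}d\sigma=\frac12s^2(f^2+if')$. Hence (8) becomes
$$(s\Omega_s)_s=2\cos\Omega+\frac\gamma{A^2}s^2(f^2\cos\omega-f'\sin\omega)+O(N^{-4}). \tag{17}$$

The correction can be found in closed form. Let $\omega_1=-\frac13s^2(f'+fh)$. Equations (10) and (11) give
$$\omega_1'=2f_1,\qquad f_1:=\tfrac16s^2(f^3-f'h),$$
and
$$(s\omega_1')'=-2\omega_1\sin\omega+s^2(f^2\cos\omega-f'\sin\omega).$$
Indeed, both sides of the last equation equal $s^2\left(f^3-\frac13f'h+\frac23sf^2f'+\frac23fh\sin\omega\right)$. Thus $\omega+\gamma A^{-2}\omega_1$ also satisfies (17). Lemma 4, applied in the variable $s$ with $K=1$, yields
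$$P(\xi,0)=Af(s)+\frac\gamma Af_1(s)+O(N^{-3}). \tag{18}$$

Now let $\eta\ne0$. From $|\phi_{\xi\eta}|\le1$ and Lemma 1,
$$\phi=\phi(0,0)+\omega(s)+\nu\omega(r)+O(N^{-2}).$$
Therefore
$$\sin\phi=-\nu\sin\omega(s)\cos\omega(r)-\cos\omega(s)\sin\omega(r)+O(N^{-2}).$$
Integrating $P_\eta=\frac12\sin\phi$ with the help of (10), we find
$$P=Af(s)+\frac{F(s,r)}A+O(N^{-3}),\qquad \nu Q=Af(r)+\frac{F(r,s)}A+O(N^{-3}), \tag{19}$$
where
$$F(s,r)=\gamma f_1(s)-\frac r2\left[\nu f(r)\sin\omega(s)+h(r)\cos\omega(s)\right].$$

### 3.2 Outside the core

By (3) and (18), $H(S/A,0)=Ah(S)+O(N^{-1})$. Since $H$ is monotone and $P^2\le A^2-H^2$,
$$|P|\le A\sqrt{1-h(S)^2}+o(N)\qquad\text{for }\xi\ge S/A,\ \eta\ge0 .$$
By Lemma 1 the same holds for $\xi\le-S/A$, $\eta\le0$. The number $S$ is arbitrary, and $h(S)\to1$, $f(S)\to0$ as $S\to\infty$. Hence
$$P(\xi,0)=Af(A\xi)+o(N)\ \text{ uniformly in }\xi,\qquad H(1,0)=A-o(N). \tag{20}$$
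Moreover, $P=o(N)$ uniformly in the set $|\xi|\ge1$, $\xi\eta\ge0$.

We claim that, uniformly on the plane,
$$|P-Af(A\xi)|+|\nu Q-Af(A\eta)|\le\tfrac12|t|+o(N). \tag{21}$$
If $\xi\eta\ge0$ and $|\xi|,|\eta|\ge1$, then $P$, $Q$ and both profiles are $o(N)$. At all other points $|\xi|+|\eta|\le|t|+2$. There (21) follows from (20), Lemma 1 and $|P_\eta|,|Q_\xi|\le\frac12$.

### 3.3 The separatrix solution at all times

Let all $a_j=1$. By Lemma 1 all $\beta_j$ coincide, and so do all $Z_j$. Equations (6) and (7) then give the exact relation
$$\left|W+\tfrac{i\eta}2e^{i\phi}\right|^2=N^2+\rho^2,\qquad \rho:=\sum_j\beta_j=\xi P-\eta Q. \tag{22}$$

*Proof of Theorem 2(a).* The imaginary part of $W+\frac{i\eta}2e^{i\phi}$ is $H+\xi P^2-\frac\eta2(1-\cos\phi)$. Hence (22) and its image under $\xi\leftrightarrow\eta$ give
$$|\xi|P^2\le2N+|\eta|+|\rho|,\qquad |\eta|Q^2\le2N+|\xi|+|\rho| .$$
Add these and use $2|\rho|\le\frac12(|\xi|P^2+|\eta|Q^2)+2(|\xi|+|\eta|)$. The result is
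$$|\xi|P^2+|\eta|Q^2\le8N+6(|\xi|+|\eta|).$$
This implies (15) if $|\eta|\le4N$, and also if $4N\le|\eta|\le9|\xi|$.

By Lemma 1 it remains to treat $\eta\ge4N$, $|\xi|\le\eta/9$. Applying (5) to the vector $(1,-1)^T$ shows that $M_{21}-e^{-\theta}M_{22}$ vanishes to order at least $N$ at $\lambda=1$. Since $M_{21}=P\lambda^{N-1}+\cdots$,
$$P=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}\frac{e^{-\theta}M_{22}}{(\lambda-1)^N}\,d\lambda .$$
On this circle $\|M\|\le(5/2)^N$ and $\operatorname{Re}\theta\ge\frac23\eta-\frac32|\xi|\ge2N$. Thus $|P|\le(5e^{-2})^N<1$. ∎

*Proof of Theorem 2(b).* By Lemma 1 it suffices to consider $P$ for $\eta\ge0$. Write $K=K(\eta)$.

For $|\xi|\ge S/N$, Eq. (15) and Lemma 3 give
$$|P|\le(78+32N^2/S)^{1/2},\qquad |Kf(K\xi)|\le N/\sqrt S .$$
Since $S$ can be taken arbitrarily large, it is enough to prove (16) for $|\xi|\le S/N$ with $S$ fixed.

We first determine $W_0(\eta)=W(0,\eta)=G(0,\eta)-i\eta/2$. By (3), $W_0'=-\frac i2e^{i\phi}$. At $\xi=0$, Eq. (22) therefore reads $|W_0-\eta W_0'|^2=N^2+\eta^2Q^2$. For $m=|W_0|^2$ this is
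$$m-\eta m'+\frac{\eta^2}4=N^2+\eta^2Q^2,\qquad\text{that is,}\qquad \left(\frac{m-N^2}\eta\right)'=\frac14-Q^2 .$$
We have $m(0)=N^2$, $m'(0)=N\sin\phi(0,0)=0$ and $Q(0,\eta)^2=P(\eta,0)^2$. Integration gives the exact identity
$$|W_0|^2=\left(N-\frac\eta2\right)^2+\eta\,\big[N-H(\eta,0)\big]. \tag{23}$$

Let $0\le\eta\le2N$. The last term of (23) is at most $N$ for $\eta\le1$, and it is $o(N^2)$ for $\eta\ge1$ by (20). So $|W_0|=K+o(N)$. On the other hand, $|P_\eta|\le\frac12$ gives $\operatorname{Re}W_0=P(0,\eta)\ge K$. Together these force
$$W_0=K+o(N). \tag{24}$$

Next, (15) applied to $Q$ gives $\eta|Q|\le20N$. Hence $|\rho|\le S+20N$ for $|\xi|\le S/N$, and $E=O(1)$. Equation (8) becomes
$$(\xi\Omega')'=2K\cos\Omega+o(N).$$
Comparison with $\omega(K\xi)$ by Lemma 4 proves (16) for $0\le\eta\le2N$.

At $\eta=2N$, the imaginary part of (24) gives $H(0,2N)=N-o(N)$. We have just shown that $P(\xi,2N)=o(N)$ for $|\xi|\le S/N$. Since $H_\xi=P^2$, it follows that $H(\xi,2N)=N-o(N)$ on this interval. By monotonicity the same holds for all $\eta\ge2N$. Then $P^2\le N^2-H^2=o(N^2)$, which is (16) with $K=0$. ∎

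Theorem 2 also gives the history of the peak. Uniformly for $|t|\ge1$,
$$\max_xu(x,t)=K(t)^2+o(N^2). \tag{25}$$
Indeed, $|\xi-\eta|\ge1$, so by (15) at least one of $P,Q$ is $O(N^{1/2})$ at each point. The other can exceed this order only near its characteristic $\xi=0$ or $\eta=0$. There (16) applies with $K=K(t)+O(1)$.

### 3.4 The extreme values

*Proof of Theorem 1.* By (3) and Lemma 1, $|D|\le2A$, with $D=2A$ at the origin. The exchange $\xi\leftrightarrow\eta$, which is $t\to-t$, reverses the sign of $R$. Hence $\min R=-\max R$.

Take $S=25/\mu^2$, which exceeds $s_*$. Outside the square $|s|,|r|\le S$, one of $|f(s)|,|f(r)|$ is at most $\mu/5$. For $|t|\le\mu A$, Eq. (21) then gives
$$D\ge-1.7\,\mu A-o(N),\qquad |R|\le(1+0.7\,\mu)A+o(N).$$
For the separatrix solution, (16) gives these bounds at all times outside the square.

Inside the square, (19) shows that $D$ reaches $-2\mu A+o(N)$ and $R$ reaches $(1+\mu)A+o(N)$. So for large $N$ both extrema lie in the square, which is contained in $|t|\le1$.

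The leading terms there are $A[f(s)\pm f(r)]$, and their extrema are nondegenerate by Lemma 3. A displacement $d$ from such an extremum costs an amount of order $Ad^2$. It changes the correction in (19) by only $O(d/A)$. Up to $O(N^{-3})$, we may therefore evaluate the correction at the leading-order extrema and choose the best value.

The maxima of $f(s)-f(r)$ are at $(0,\pm s_*)$. There
$$F(0,\pm s_*)=-c,\qquad F(\pm s_*,0)=\gamma f_1(s_*)=-\gamma b/6,$$
which gives (13).

The minima of $f(s)+f(r)$ are at $|s|=|r|=s_*$, where $f=\cos\omega=-\mu$. There
$$F(s,r)=F(r,s)=-\frac{\gamma b}6+\frac{\mu s_*}2\left[h(s_*)+\nu\operatorname{sgn}(sr)\sin\omega(s_*)\right].$$
The smaller value occurs for $\nu sr<0$. By (10) it equals $-\gamma b/6-b/2$, which gives (12). Squaring (13) gives (14). ∎

The proof also locates the extrema, to leading order. For odd $N$ the strongest compression occurs at the collision site, at the times $t=\pm2s_*/A$. The extrema of $R$ occur at $|x|=|t|=s_*/A$.

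### 3.5 Comparison with the tabulated values

The constants can be evaluated from a series. Equation (9) is solved by $\omega=4\arg\sum_nc_n(is/2)^n$, where $c_0=1$ and
$$\tfrac12\sum_{j+l=n}(j-l)^2c_jc_l=(-1)^{n-1}\sum_{j+l=n-1}c_jc_l .$$
The coefficients begin $1,\,1,\,-\frac12,\,\frac1{18},\,\frac1{24},\,\frac7{1800},\,-\frac{13}{32400}$. Summing the terms up to $n=11$ by hand gives
$$s_*\approx3.88,\qquad \mu\approx0.195,\qquad b\approx0.112,\qquad c\approx1.62 .$$
These decimals carry no rigorous error bound and are not used in the proofs.

Table 1 compares the formulas with [3].

**Table 1.** Theorem 1 with $A=N$, $\gamma=1$ and the remainders dropped. The values of [3] are in parentheses.

| $N$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\varepsilon_{\max}$ | 6 (6) | 4.38 (4.5) | 10 (10) | 6.90 (7) | 14 (14) |
| $\varepsilon_{\min}$ | −1.22 (−2) | −4.38 (−4.5) | −1.98 (−2) | −6.90 (−7) | −2.75 (−2.7) |
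| $k_{\max}$ for odd $N$, $e_{\max}$ for even $N$, as $\frac12(\max R)^2$ | 4.66 (4.81) | 9.6 (10) | 16.0 (17) | 23.8 (25) | 33.1 (33) |

The only large discrepancy is $\varepsilon_{\min}$ at $N=3$. The value $-2$ there is the strain of an isolated antikink, which is stronger than the compression in the core. The core reaches this level only near $N=5$. This explains why the sequence $-2,-2,-2.7$ of [3] hides a linear growth.

## 4 Concluding remarks

The extrema of [3] that are reached away from the collision point are governed, to leading order, by the single constant $\mu$. For odd $N$, the ratio of maximal tension to maximal compression tends to $1/\mu\approx5.1$, and we have proved that this limit exceeds 3. For even $N$ the two are equal. The smaller of $k_{\max}$ and $e_{\max}$ tends to the fraction $(1+\mu)^2/4\approx0.36$ of the larger. These limits do not depend on the velocities.

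In the slowest collision the high energy density is not confined to an instant. By (25), it drops from about $2N^2$ to about $N^2$ as the two pulses separate. It then decays as $(N-|t|/2)^2$ until $|t|=2N$.

The results have three limitations. The expansions are asymptotic, and the constants in their remainders have not been computed. No rate is given for the error in (16). For nonzero velocities, Theorem 1 covers $|t|\le\mu A$ only, because relation (22) requires equal velocities. Extending it to all times, and finding what survives in non-integrable models, remain open.
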